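# Ergodicity breaking in viscoelastic active diffusion with general memory and noise: sharp bounds and a classification of the long-time limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ratio $\mathcal{EB}$ of the time-averaged to the ensemble-averaged mean-squared displacement (MSD) for a generalized Langevin equation with a completely monotone memory kernel. The noise is stationary with a nonnegative covariance and need not be Gaussian. In the overdamped case we prove that $\mathcal{EB}<2$ for every lag and measurement time, and that the constant is sharp. The sign of $\mathcal{EB}-1$ is fixed whenever the ratio of the noise covariance to the kernel is monotone. Inertia changes $\mathcal{EB}$ by an explicitly bounded amount that vanishes at long lags. For kernels decaying with exponent $\alpha\in(0,1)$ and nonincreasing noise covariances, we prove that $\mathcal{EB}$ converges if and only if the MSD is regularly varying. The limit is an explicit function of $\alpha$ and the MSD exponent. The value found by Joo and Jeon for Ornstein-Uhlenbeck noise is the upper end of a continuum of possible limits. The two MSDs eventually agree exactly when the fluctuation-dissipation relation holds at low frequency up to a slowly varying factor.

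## I. Introduction

Tracers in the cytoplasm, chromosomal loci, and self-propelled particles bound to polymers are driven by athermal forces while their surroundings respond with long memory. A standard description is the generalized Langevin equation

$$m\ddot x(t)+\gamma\dot x(t)+\int_0^tK(t-t')\dot x(t')\,dt'=\zeta(t).\tag{1}$$

Single-particle tracking gives access to both the ensemble-averaged (EA) and the time-averaged (TA) MSD. Their ratio $\mathcal{EB}$ serves as an ergodicity-breaking parameter, and a constant mismatch between them is called ultraweak ergodicity breaking [1]. For the equilibrium fractional Langevin equation (FLE), the two MSDs coincide [2].

Joo and Jeon [3] studied the underdamped FLE with $K\propto t^{-\alpha}$, $\alpha=2-2H$, driven by thermal noise and active Ornstein-Uhlenbeck (OU) noise. For the active component they obtained

$$\mathcal{EB}_{\rm ac,\infty}=\begin{cases}2\,\Gamma(4H-2)\Gamma(2-2H)/\Gamma(2H-1),&1/2<H<3/4,\\ 2,&3/4\le H<1,\end{cases}\tag{2}$$

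while the ratio for the total motion eventually returns to unity.

Wei *et al.* [4] later solved the overdamped white-noise problem, including aging. They showed that the TA MSD converges to the aged mean-squared increment, so that the mismatch reflects the preparation of the system. Wang *et al.* [5] developed this view for several other models. Sakaue and Carlon [6] compared transient and steady-state MSDs of active Rouse-type chains and found that persistent noise can reverse their order. For power-law noise, the MSD exponents are classical [7], and the dependence of the amplitude on preparation was analyzed in Ref. [8]. Rigorous results for general kernels are available under fluctuation-dissipation relations [9,10].

The nonequilibrium comparisons above treat particular media. They leave open which values of $\mathcal{EB}$ are possible, when a limit exists, and when it equals unity. We answer these questions for a broad class of media and noises. In particular, we prove that for long-memory kernels $\mathcal{EB}$ has a limit if and only if the MSD is regularly varying with some index $\mu$. The limit is

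$$\boxed{\ \mathcal R_\alpha(\mu)=\frac{\Gamma(\alpha)\,\Gamma(1-\alpha+\mu)\,\sin[\pi(\alpha-\mu/2)]}{\Gamma(\mu)\,\sin(\pi\mu/2)}\ }\tag{3}$$

with $\mathcal R_\alpha(0)=2$ by continuity. Evaluating the two amplitudes for pure power laws is a standard calculation (cf. Refs. [4,8]). To our knowledge, the new results are the bounds valid for general media, the control of inertia, and the necessary and sufficient conditions.

Section II introduces the model and tools. Section III presents the results, and Sec. IV discusses their scope. The longer proofs are in the appendices.

## II. The Model & Method

### A. The active generalized Langevin equation model

We consider Eq. (1) with $m,\gamma\ge0$ and $x(0)=0$. If $m>0$, the initial velocity $v_0$ has finite second moment and is independent of the noise.

The kernel $K\not\equiv0$ is locally integrable and completely monotone, that is, a positive mixture of exponentials $e^{-\lambda t}$ with $\lambda\ge0$. We require $\gamma>0$ or $K(0^+)=\infty$. This includes the FLE, tempered power laws, Maxwell modes in a solvent, and harmonic traps.

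The noise has zero mean and a nonzero stationary covariance

$$\langle\zeta(t)\zeta(t')\rangle=2c_0\delta(t-t')+C(|t-t'|).\tag{4}$$

Here $c_0\ge0$, and $C\ge0$ is locally integrable, continuous on $(0,\infty)$, and tends to zero at infinity. We assume that the overdamped MSD is finite at finite times. This holds for thermal noise, for bounded covariances, and for their sums. Thus $\zeta$ can be either the active noise or the total noise.

On $[0,\infty)$ we define the measures

$$\mathsf K=\gamma\delta_0+K(\tau)d\tau,\qquad \mathsf C=c_0\delta_0+C(\tau)d\tau,$$

where $\delta_0$ is the unit mass at zero. The fluctuation-dissipation theorem (FDT) reads $\mathsf C=k_B\mathcal T\,\mathsf K$.

The observables are

$$E_m(t)=\langle x_m^2(t)\rangle,\qquad M_m(a,t)=\langle[x_m(a+t)-x_m(a)]^2\rangle,$$

$$\mathcal{EB}_m(t,T)=\frac{\langle\overline{\delta^2(t,T)}\rangle}{E_m(t)}=\frac{1}{(T-t)E_m(t)}\int_0^{T-t}M_m(a,t)\,da,\tag{5}$$

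where $x_m$ is the solution with mass $m$ and $T$ is the measurement time. As in Ref. [3], $\mathcal{EB}_m(t)$ denotes the limit $T\to\infty$. We omit the subscript when $m=0$.

### B. Analytic method

A tilde denotes the Laplace transform. The function $\tilde{\mathsf K}(s)$ is a Stieltjes function, and hence so is $1/[s\tilde{\mathsf K}(s)]$ [11, Chs. 6 and 7]. The latter vanishes at infinity, so it is the transform of a locally integrable, completely monotone function $G$:

$$G*\mathsf K=1,\qquad x=G*\zeta\quad(m=0).\tag{6}$$

Since $K\not\equiv0$, the response $G$ is not constant. It is therefore positive, strictly decreasing, and convex. We define

$$J(t)=\int_0^tG(u)\,du,\qquad D_t(u)=G(u)-G(u+t),\qquad Q=G*\mathsf C>0,$$

and set $G=Q=0$ at negative arguments. Under the FDT, $Q\equiv k_B\mathcal T$, so $Q$ plays the role of a running effective temperature.

For a function $h$ on $[0,\infty)$, let

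$$\|h\|^2=\Big\langle\Big(\int_0^\infty h(u)\zeta(-u)\,du\Big)^2\Big\rangle=2\int_0^\infty h(u)\,(h*\mathsf C)(u)\,du.\tag{7}$$

This seminorm is translation invariant. Because $\mathsf C\ge0$, the inequality $|h_1|\le h_2$ implies $\|h_1\|\le\|h_2\|$, and monotone and dominated convergence apply.

A positive function $f$ is regularly varying with index $\rho$, written $f\in{\rm RV}_\rho$, if $f(rt)/f(t)\to r^\rho$ as $t\to\infty$ for all $r>0$. It is slowly varying if $\rho=0$. We use four standard facts [12, Ch. 1].

- *Tauberian theorem.* A nondecreasing $U\ge0$ is in ${\rm RV}_\rho$ if and only if $t\mapsto\int e^{-u/t}dU(u)$ is.
- *Monotone density theorem.* If $f$ is monotone, $F\in{\rm RV}_\rho$, and $\int_0^tf/F(t)\to c$, then $tf(t)/F(t)\to c\rho$. The analogue holds for tail integrals.
- *Integration.* For $f\in{\rm RV}_\rho$, the integral $\int_1^tf(u)\,du/u$ is asymptotic to $f(t)/\rho$ if $\rho>0$ and converges if $\rho<0$. If $\rho=0$, it is slowly varying and dominates $f(t)$.
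- *Potter's bound.* For $f\in{\rm RV}_\rho$ and $\eta>0$, $f(rt)/f(t)\le2r^{\rho+\eta}$ for all $r\ge1$ and all large $t$.

## III. Results: Active diffusion in general viscoelastic media

### A. Mean-squared displacements

Let $m=0$. Equation (7) gives the EA MSD

$$E(t)=2\int_0^tG(u)Q(u)\,du.\tag{8}$$

The increment $x(a+t)-x(a)$ is the noise integrated against $h_t(u)=G(u)-G(u-t)$ over $0<u<a+t$. Since $(h_t*\mathsf C)(u)=Q(u)-Q(u-t)$,

$$M(a,t)=E(t)+2\int_0^aD_t(u)\,[Q(u)-Q(u+t)]\,du.\tag{9}$$

Related integral expressions for OU noise appear in Ref. [3]. For $a>t$, a shift of the integration variable gives

$$\frac{M-E}{2}=\int_0^tD_tQ\,du-\int_t^a[D_t(u-t)-D_t(u)]Q(u)\,du-\int_a^{a+t}D_t(u-t)Q(u)\,du.\tag{10}$$

Convexity of $G$ makes $D_t$ nonincreasing, so both subtracted integrals are nonnegative. For $a\le t$ we simply drop $Q(u+t)$ in Eq. (9). In both cases,

$$M(a,t)\le2E(t)-2\int_0^tG(u+t)Q(u)\,du<2E(t).\tag{11}$$

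We next let $a\to\infty$. The triangle inequality gives $\|D_t\mathbf 1_{[0,a]}\|\le(1+\sqrt2)\sqrt{E(t)}$. Hence $\|D_t\|<\infty$ and $\|D_t\mathbf 1_{[a,\infty)}\|\to0$. The increments therefore approach, in mean square, the stationary process

$$Y_t(a)=\int_0^\infty h_t(u)\,\zeta(a+t-u)\,du.$$

The mean TA MSD at $T=\infty$ is thus $S(t)=\|h_t\|^2$. If the noise is strictly stationary and ergodic, Birkhoff's theorem shows that the single-trajectory TA MSD also converges to $S(t)$ in $L^1$.

The last term of Eq. (10) vanishes in this limit. Indeed, convexity gives $D_t(u-t)\le t|G'(u-t)|=O(1/u)$. Also, $Q(u)=o(u)$, because $J(u)=O(u)$ and, for every $L<u$,

$$Q(u)\le G(u-L)\,\mathsf C([0,L])+J(u)\sup_{\tau>L}C(\tau).$$

Substituting $dE=2GQ\,du$ in Eq. (10), we obtain

$$S(t)=\int_0^\infty\left[2-\frac{G(u+t)+G(u-t)}{G(u)}\right]dE(u).\tag{12}$$

The positive and negative parts of this integral are each at most $2E(t)$. The noise no longer appears: *in a given medium, the TA MSD is a fixed linear transform of the EA MSD.*

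### B. Ergodicity-breaking parameter at finite times

**Result 1.** *Let $m=0$ and $0<t<T\le\infty$.*

*(a) $\mathcal{EB}(t,T)<2$.*

*(b) Suppose that $\mathsf C=\Theta\,\mathsf K$. If $\Theta$ is nonincreasing, then $\mathcal{EB}(t,T)\ge1$. If $\Theta$ is nondecreasing, then $\mathcal{EB}(t,T)\le1$.*

*(c) Suppose that $\gamma>0$ and that $C-\theta K$ is integrable for some constant $\theta$. Then $\mathcal{EB}(t)=1$ for all $t$ if and only if $\mathsf C$ is proportional to $\mathsf K$.*

*Proof.* Part (a) follows by averaging Eq. (11) over $a$.

For (b), Eq. (6) shows that $\pi_t(d\tau)=G(t-\tau)\mathsf K(d\tau)$ is a probability measure on $[0,t)$, and $Q(t)=\int\Theta\,d\pi_t$. For fixed $\tau$, the mass $\pi_t([0,\tau])$ equals one for $t\le\tau$ and is nonincreasing afterwards, since $G$ decreases. Thus $\pi_t$ increases stochastically with $t$. (This parallels Brown's monotonicity of the age of a renewal process [13].) It follows that $Q$ inherits the monotonicity of $\Theta$, and Eq. (9) gives the claim.

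For (c), proportionality makes $Q$ constant, so $\mathcal{EB}=1$. For the converse, write

$$Q=\theta+(c_0-\theta\gamma)G+G*(C-\theta K).$$

Since $G(0^+)=1/\gamma$ and $G'\in L^1$, the function $q=-Q'$ is integrable. Equation (9) gives

$$S(t)-E(t)=2\int_0^\infty q(v)\int_{(v-t)_+}^vD_t(u)\,du\,dv.$$

The $t$-derivative of the inner integral is $G(v-t)-G(v+t)$ for $t<v$ and $G(t)-G(v+t)$ for $t>v$. It is bounded, so we may multiply by $q(t)$, integrate, and symmetrize:

$$\int_0^\infty q\,(S-E)'\,dt=\iint q(t)q(v)\big[G(\max(t,v))+G(|t-v|)-2G(t+v)\big]\,dt\,dv.\tag{13}$$

For a single mode $e^{-\lambda t}$ of $G$ with $\lambda>0$, the bracket is the sum of two positive semidefinite kernels. The first, $e^{-\lambda\max(t,v)}-e^{-\lambda(t+v)}$, is the covariance of $\mathbf 1_{V>t}$ and $\mathbf 1_{V>v}$ for an exponential variable $V$ of rate $\lambda$. The second, $e^{-\lambda|t-v|}-e^{-\lambda(t+v)}$, contributes

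$$2\lambda\int_0^\infty\Big(\int_u^\infty e^{-\lambda(v-u)}q(v)\,dv\Big)^2du.$$

If $S=E$, this must vanish for some $\lambda>0$, because $G$ is not constant. That forces $q=0$. Hence $\tilde{\mathsf C}/\tilde{\mathsf K}=s\tilde Q$ is constant. ∎

Result 3 below shows that both ends of the range $0\le\mathcal{EB}<2$ are approached. The sign condition on $C$ cannot be dropped. For $G=e^{-\lambda t}$ and $C=e^{-\kappa\tau}\cos\omega\tau$ with $\kappa\to0$, Eq. (7) gives $\mathcal{EB}(\pi/\omega)\to4/(1+e^{-\pi\lambda/\omega})^2$. This exceeds 2 when $\lambda\ge\omega$.

For independent thermal and active noises the MSDs add, and the thermal ratio is one. Part (a) then gives, for all $t$ and $T$,

$$|\mathcal{EB}_{\rm tot}(t,T)-1|\le\frac{\langle x_{\rm ac}^2(t)\rangle}{\langle x_{\rm th}^2(t)\rangle+\langle x_{\rm ac}^2(t)\rangle}.\tag{14}$$

### C. Underdamped dynamics

For $m>0$, the solution is a filtered version of the overdamped one:

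$$x_m=\phi*x+mv_0\,\phi*G,\qquad\tilde\phi(s)=\frac{\tilde{\mathsf K}(s)}{ms+\tilde{\mathsf K}(s)}.\tag{15}$$

Appendix A shows that $|\phi(u)|\le{\rm const}\cdot\min(1,u^{-2})$, that $\int_0^\infty\phi=1$, and that $\tilde\phi(i\omega)\ne0$ for real $\omega$. Define

$$\epsilon(t)=\int_0^\infty|\phi(u)|\sqrt{\frac{2E(\min(u,t))}{E(t)}}\,du.$$

**Result 2.** *If $v_0=0$ and $\epsilon=\epsilon(t)<1$, then for all $t<T\le\infty$,*

$$\frac{\sqrt{\mathcal{EB}(t,T)}-2\epsilon}{1+\epsilon}\le\sqrt{\mathcal{EB}_m(t,T)}\le\frac{\sqrt{\mathcal{EB}(t,T)}+2\epsilon}{1-\epsilon}.\tag{16}$$

*For every mass and initial velocity, $\mathcal{EB}_m(t)-\mathcal{EB}(t)\to0$ as $t\to\infty$, and $E_m/E$ tends to a positive constant. In particular, $\limsup_{t\to\infty}\mathcal{EB}_m(t)\le2$.*

*Proof.* First let $v_0=0$, and extend $x$ by zero to negative times. By dominated convergence, the increments of $x_m$ approach the stationary process $\phi*Y_t$. Hence the limit $T\to\infty$ exists.

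By Eq. (11) and the monotonicity of $E$, every increment of $x$ over a duration $u$ has root-mean-square (rms) value at most $\sqrt{2E(u)}$. Since

$$x_m(t)-x(t)=\int_0^\infty\phi(u)\,[x(t-u)-x(t)]\,du,$$

Minkowski's inequality gives $|\sqrt{E_m}-\sqrt E|\le\epsilon\sqrt E$.

The lag-$t$ increments of $x_m$ and $x$ differ by the integral of $\phi(u)$ against

$$x(a+t-u)-x(a-u)-x(a+t)+x(a).$$

This is a difference of two increments of duration $u$, and also of two increments of duration $t$. Its rms value is thus at most $2\sqrt{2E(\min(u,t))}$. Therefore $|\sqrt{M_m}-\sqrt M|\le2\epsilon\sqrt E$ uniformly in $a$. Minkowski's inequality in $a$ proves Eq. (16).

*Case 1: $E$ is unbounded.* Dominated convergence gives $\epsilon(t)\to0$. Both limit statements follow, with $E_m/E\to1$.

*Case 2: $E$ is bounded.* Now $\|G\|<\infty$, and $x(t)$ approaches the stationary process $X(t)=\int_0^\infty G(u)\zeta(t-u)\,du$ in mean square. Truncating $G$ at a large $L$ changes $X$ by an arbitrarily small rms amount. The truncated process has covariance at most $J(L)^2\sup_{\tau\ge t-L}C(\tau)$ at lags $t>L$. Thus the covariance of $X$ decays to zero.

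Likewise, $x_m$ approaches $\phi*X$, whose covariance also decays. Its variance is positive by the spectral representation of $X$, since $\tilde\phi(i\omega)\neq0$. Hence $E$ and $E_m$ have positive limits, and both ratios tend to 2.

Finally, an initial velocity adds $m^2\langle v_0^2\rangle(\phi*G)^2$ to $E_m$. Since $(\phi*G)(t)\to G(\infty)$, it adds nothing to the TA MSD at $T=\infty$. The addition to $E_m$ is $o(E)$, because $G(\infty)>0$ implies $E\to\infty$ by Eq. (8). ∎

Some restriction to long lags is necessary when $m>0$. In the model of Ref. [3], the active ratio diverges as $t^{-2}$ for $t\to0$.

### D. Ergodicity-breaking parameter at long times

We now state the main result. It assumes no scaling form for the noise.

**Result 3.** *Let $K\in{\rm RV}_{-\alpha}$ with $0<\alpha<1$, let $C$ be nonincreasing, and let $m\ge0$. The following are equivalent:*

*(i) $\mathcal{EB}_m(t)$ converges as $t\to\infty$;*

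*(ii) $\langle x_m^2(t)\rangle\in{\rm RV}_\mu$ for some $\mu$.*

*In that case $\max(0,2\alpha-1)\le\mu\le2\alpha$, and the limit is $\mathcal R_\alpha(\mu)$ of Eq. (3). The function $\mathcal R_\alpha$ decreases strictly on $[0,2\alpha]$, with $\mathcal R_\alpha(0)=2$, $\mathcal R_\alpha(\alpha)=1$, and $\mathcal R_\alpha(2\alpha)=0$.*

The proof is in Appendices B and C. The implication from (i) to (ii) does not use the monotonicity of $C$.

To express the result in terms of the noise, note that the Tauberian and monotone density theorems give

$$G\in{\rm RV}_{\alpha-1},\qquad \frac{tG}{J}\to\alpha,\qquad\frac{t|G'|}{G}\to1-\alpha,\qquad G''\in{\rm RV}_{\alpha-3},\qquad\frac{t^2G''}{G}=O(1).\tag{17}$$

Let $U(t)=\int_0^tQ$. Integrating $dE=2G\,dU$ by parts in two ways yields

$$E={\rm const}+2GU+2\int_1^t|G'|U\,du,\qquad 2U={\rm const}+\frac EG-\int_1^t\frac{E|G'|}{G^2}\,du.\tag{18}$$

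*The possible limits.* Suppose that $\mathsf C([0,t])\in{\rm RV}_{1-\beta}$ with $0\le\beta\le1$. This covers $C\sim t^{-\beta}$, and every integrable covariance has $\beta=1$. Since $\tilde Q=\tilde G\tilde{\mathsf C}$, we have $U\in{\rm RV}_{1+\alpha-\beta}$ and $GU\in{\rm RV}_{2\alpha-\beta}$. The first identity in Eq. (18) then gives

$$\mu=\max(0,\,2\alpha-\beta),\tag{19}$$

including the critical case $\beta=2\alpha$ with arbitrary slowly varying factors.

For $\beta=1$, the reflection formula turns $\mathcal R_\alpha(\mu)$ into Eq. (2). Thus Eq. (2) holds for every integrable nonincreasing covariance, including run-and-tumble forcing. By Result 3, it is also the *largest* possible limit at given $H$. Every smaller nonnegative value is attained, by $C=(1+\tau)^{-\beta}$ with $0<\beta<1$ or by $C=1/\ln(e+\tau)$.

*Recovery of ergodicity.* The limit is one exactly when $E\in{\rm RV}_\alpha$. In that case the second identity in Eq. (18) gives $2U\sim\alpha E/G\in{\rm RV}_1$. Conversely, $U\in{\rm RV}_1$ implies $E\in{\rm RV}_\alpha$ by the first identity. Since $s\tilde Q=\tilde{\mathsf C}/\tilde{\mathsf K}$,

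$$\mathcal{EB}_m(t)\to1\iff\tilde{\mathsf C}(s)/\tilde{\mathsf K}(s)\ \text{is slowly varying as }s\to0.\tag{20}$$

*The total motion.* Adding thermal noise to an active noise of exponent $\beta$ gives a total exponent $\min(\alpha,\beta)$. Therefore

$$\mathcal{EB}_{\rm tot,\infty}=\begin{cases}1,&\beta\ge\alpha,\\ \mathcal R_\alpha(2\alpha-\beta)<1,&\beta<\alpha.\end{cases}\tag{21}$$

The eventual recovery found in Ref. [3] belongs to the first line. In the second, the discrepancy is permanent and has the opposite sign to Eq. (2). For example, a semiflexible-filament kernel ($\alpha=3/4$) with $\beta=1/2$ gives a Fickian MSD exponent, $\mu=1$, while $\mathcal{EB}_{\rm tot,\infty}=\pi/4$.

## IV. Concluding remarks

Equation (12) expresses the TA MSD through the EA MSD and the response of the medium. For long-memory media, it leads to a one-to-one relation between the MSD exponent and the limiting amplitude ratio. The limit is independent of the mass, the initial velocity, and the higher statistics of the noise. In agreement with Refs. [4,5], the mismatch is a memory of the preparation, since the increments become stationary.

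Two consequences may be useful when the time of preparation is known. First, for overdamped motion, Eq. (14) turns a measured deviation of $\mathcal{EB}$ from unity into a lower bound on the active share of the MSD, without knowledge of the kernel. Second, a limiting ratio above 2 excludes every model in the class of Sec. II.

The analysis is restricted to linear dynamics, completely monotone kernels, and nonnegative noise covariances. Result 1(c) requires a solvent friction, and Result 3 takes $T\to\infty$ before $t\to\infty$. Chiral forcing, whose covariance changes sign, and hydrodynamic memory require separate treatment.

## Appendix A: The inertial filter

Write $\tilde{\mathsf K}(s)=\gamma+\int\varrho(d\lambda)/(s+\lambda)$ with $\varrho\ge0$, and let $b=\cos(3\pi/8)$. For $|\arg s|\le3\pi/4$ we have $b(|s|+\lambda)\le|s+\lambda|\le|s|+\lambda$. All terms of $\tilde{\mathsf K}(s)$ have argument between $0$ and $-\arg s$. Hence

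$$b\,\tilde{\mathsf K}(|s|)\le|\tilde{\mathsf K}(s)|\le b^{-1}\tilde{\mathsf K}(|s|).$$

In this sector, $\tilde{\mathsf K}(s)$ dominates $ms$ near zero, and $ms$ dominates near infinity. The analytic function $ms+\tilde{\mathsf K}(s)$ thus has finitely many zeros there. None has ${\rm Re}\,s\ge0$, where ${\rm Re}\,\tilde{\mathsf K}>0$. Consequently, in some closed sector $|\arg s|\le\theta_0$ with $\theta_0>\pi/2$,

$$|\tilde\phi(s)|\le{\rm const}/|s|,\qquad|1-\tilde\phi(s)|\le{\rm const}\cdot|s|.$$

We invert the Laplace transform along the rays $\arg s=\pm\theta_0$, $|s|\ge1/u$, joined by the arc $|s|=1/u$ inside the sector. The first bound gives $\phi(u)=O(1)$. A constant contributes nothing to this contour integral, so the second gives $\phi(u)=O(u^{-2})$. Finally, $\int\phi=\tilde\phi(0^+)=1$, and $\tilde\phi(i\omega)\ne0$ for $\omega\neq0$ because ${\rm Re}\,\tilde{\mathsf K}(i\omega)>0$.

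## Appendix B: Proof of Result 3

By Result 2 it suffices to take $m=0$.

### 1. Scaling limits

Let $\bar S(t)=t^{-1}\int_0^tS$, and define $\bar E$ in the same way. Averaging Eq. (12) gives

$$\bar S(t)=\int_0^\infty w_t(u/t)\,dE(u),\qquad w_t(r)=2-\frac{J(t(r+1))-J(t(r-1)_+)}{tG(tr)}.\tag{B1}$$

The functions $J(tr)/J(t)$ and $G(t)/G(tr)$ are monotone in $r$ and have continuous limits by Eq. (17). They therefore converge uniformly on bounded intervals, and so does

$$w_t(r)\to w(r)=2-\frac{r^{1-\alpha}}{\alpha}\big[(r+1)^\alpha-(r-1)_+^\alpha\big].$$

For $r\ge2$ and large $t$, Taylor's formula and Eq. (17) give

$$|w_t(r)|\le\frac{t^2G''(tr/2)}{3G(tr)}\le{\rm const}\cdot r^{-2}.\tag{B2}$$

We also need a growth bound for $E$. For $0<u<t$ and integers $k\ge1$, we have $G(kt+u)\le G(u)G(kt)/G(t)$. The properties of the seminorm (7) imply

$$\sqrt{E(nt)}\le\sqrt{E(t)}\,\Big[1+\sum_{k=1}^{n-1}\frac{G(kt)}{G(t)}\Big].$$

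By Potter's bound, for every $b>2\alpha$ there is a constant $A_b$ such that

$$E(rt)\le A_b\,r^bE(t)\qquad(r\ge1,\ t\text{ large}).\tag{B3}$$

By Helly's theorem, every sequence $t_n\to\infty$ has a subsequence along which the measures $dE(t_nu)/E(t_n)$ converge vaguely on $[0,\infty)$ to a measure $\nu$. Its distribution function $N(r)=\nu([0,r])$ satisfies $N(1^-)\le1\le N(1)$. Also, $N(r)=O(r^b)$ at infinity for each $b>2\alpha$.

Choosing $b<2$, Eqs. (B2) and (B3) control the tails uniformly. Hence, for every $r>0$,

$$\frac{\bar S(t_nr)}{E(t_n)}\to\int w(u/r)\,\nu(du),\qquad\frac{\bar E(t_nr)}{E(t_n)}\to\int(1-u/r)_+\,\nu(du).\tag{B4}$$

### 2. The Mellin transform of $w$

The derivative $w'(v)$ is $O(v^{-\alpha})$ at zero, integrable at one, and $O(v^{-3})$ at infinity. Thus $W(z)=-\int_0^\infty w'(v)v^z\,dv$ converges absolutely and is analytic for $\alpha-1<{\rm Re}\,z<2$.

To evaluate it, take $G=t^{\alpha-1}/\Gamma(\alpha)$, $c_0=0$, and $C=t^{-\beta}/\Gamma(1-\beta)$ with $0<\beta<\alpha$. Put $\mu=2\alpha-\beta$. Equation (8) and the Fourier form of $S=\|h_t\|^2$ give

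$$E=\frac{2t^\mu}{\mu\,\Gamma(\alpha)\Gamma(1-\alpha+\mu)},\qquad S=\frac{4\sin(\pi\beta/2)}{\pi}\int_0^\infty\frac{1-\cos\omega t}{\omega^{1+\mu}}\,d\omega=\frac{2\sin(\pi\beta/2)\,t^\mu}{\Gamma(1+\mu)\sin(\pi\mu/2)}.$$

Hence $S/E=\mathcal R_\alpha(\mu)$. In this example $w_t=w$ exactly, so Eq. (B1) gives $W(\mu)=\bar S/E=\mathcal R_\alpha(\mu)/(1+\mu)$. By analytic continuation,

$$W(z)=\frac{\mathcal R_\alpha(z)}{1+z},\qquad\alpha-1<{\rm Re}\,z<2.\tag{B5}$$

### 3. Regular variation implies convergence

Let $E\in{\rm RV}_\mu$. Monotonicity of $E$ and Eq. (B3) give $0\le\mu\le2\alpha$. Since $Q(u)\ge G(u)\mathsf C([0,1])$ for $u>1$, Eq. (8) also gives $\mu\ge2\alpha-1$.

Every scaling limit is $N(r)=r^\mu$, where $\nu=\delta_0$ if $\mu=0$. Equations (B4) and (B5) yield

$$\bar S(t)/E(t)\to\mathcal R_\alpha(\mu)/(1+\mu).$$

The monotone density theorem then gives $S/E\to\mathcal R_\alpha(\mu)$, provided that $S$ is nondecreasing.

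To check this, let $G_L=(G-G(L))_+$ and $h_{t,L}=G_L-G_L(\cdot-t)$. Then $|h_{t,L}|\le|h_t|$, and $h_{t,L}\to h_t$ pointwise because $G(\infty)=0$. Hence $\|h_{t,L}\|^2\to S(t)$ as $L\to\infty$.

Now $\|h_{t,L}\|^2=2[P_L(0)-P_L(t)]$, where $P_L$ is the convolution of the covariance (4) with the autocorrelation of $G_L$. Both factors are even and nonincreasing in $|t|$. Convolution preserves this property (Wintner's lemma), as one sees by decomposing each factor into indicators of symmetric intervals. The delta term only adds a multiple of the autocorrelation. Thus $\|h_{t,L}\|^2$ is nondecreasing in $t$, and so is $S$.

### 4. Convergence implies regular variation

This direction is a Mercerian statement of the type discussed in Ref. [12, Ch. 5]. We prove it directly, using the classical splitting method for homogeneous convolution equations [14, Ch. XI].

Suppose that $S/E\to c$. By Result 1, $c\in[0,2]$. Then $\bar S/\bar E\to c$, and Eq. (B4) shows that every scaling limit satisfies $\int\psi(u/r)\,\nu(du)=0$, where $\psi(v)=w(v)-c(1-v)_+$. By Fubini's theorem,

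$$\int_0^\infty\psi'(v)\,N(rv)\,dv=0\qquad(r>0).\tag{B6}$$

The Mellin symbol of this equation is

$$\Psi(z)=-\int_0^\infty\psi'(v)v^z\,dv=\frac{\mathcal R_\alpha(z)-c}{1+z}.$$

Appendix C shows that $\Psi$ has exactly one zero $\mu$ in $0\le{\rm Re}\,z\le2\alpha$, and that this zero is real and simple. By Stirling's formula, $|\mathcal R_\alpha(z)|\sim\Gamma(\alpha)|{\rm Im}\,z|^{1-\alpha}$ as $|{\rm Im}\,z|\to\infty$, uniformly in vertical strips. Thus, for small $\eta>0$, $\mu$ remains the only zero in $-\eta\le{\rm Re}\,z\le2\alpha+\eta$, and $1/\Psi$ grows at most polynomially at infinity there.

Let $f$ be the convolution of $y\mapsto N(e^y)$ with a smooth, compactly supported mollifier. Set $k(y)=-e^y\psi'(e^y)$. Equation (B6) becomes $\int k(y')f(y+y')\,dy'=0$. Split $f=f_++f_-$ smoothly, with $f_+=0$ for $y<-1$ and $f_-=0$ for $y>1$, and define

$$g(y)=\int k(y')f_+(y+y')\,dy'=-\int k(y')f_-(y+y')\,dy'.$$

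The first expression shows that $g$ and all its derivatives are $O(e^{by})$ on the whole line for each $b\in(2\alpha,2)$. The second shows the same for each $b\in(\alpha-1,0)$. Therefore $\hat g(z)=\int e^{-zy}g(y)\,dy$ is analytic for $\alpha-1<{\rm Re}\,z<2$. It decays faster than any power of $|{\rm Im}\,z|$ in closed substrips.

We have $\hat g=\Psi\hat f_+$ on ${\rm Re}\,z=2\alpha+\eta$ and $\hat g=-\Psi\hat f_-$ on ${\rm Re}\,z=-\eta$. Inversion and the residue theorem give

$$f(y)=\frac1{2\pi i}\left(\int_{{\rm Re}\,z=2\alpha+\eta}-\int_{{\rm Re}\,z=-\eta}\right)\frac{e^{zy}\hat g(z)}{\Psi(z)}\,dz={\rm const}\cdot e^{\mu y}.$$

The mollifier is arbitrary and $N$ is monotone, so $N(r)$ is a multiple of $r^\mu$. The normalization at $r=1$ gives $N(r)=r^\mu$. All subsequential limits thus coincide, which means that $E\in{\rm RV}_\mu$. ∎

## Appendix C: Properties of $\mathcal R_\alpha$

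Let $\xi=(z+1-\alpha)/2$, $p=\alpha/2$, and $p'=(1-\alpha)/2$. The reflection and duplication formulas turn Eq. (3) into

$$\mathcal R_\alpha(z)=2^{1-\alpha}\Gamma(\alpha)\,\frac{\Gamma(1-z/2)}{\Gamma(\alpha-z/2)}\,\frac{\Gamma(\xi)\,\Gamma(\xi+p+p')}{\Gamma(\xi+p)\,\Gamma(\xi+p')}.\tag{C1}$$

*Real arguments.* The digamma function is strictly increasing and strictly concave on $(0,\infty)$. Hence both fractions in Eq. (C1) have strictly negative logarithmic derivatives on $[0,2\alpha)$. There is a simple zero at $z=2\alpha$. Equation (3) gives $\mathcal R_\alpha(0)=2$ and $\mathcal R_\alpha(\alpha)=1$. Thus $\mathcal R_\alpha$ maps $[0,2\alpha]$ onto $[0,2]$ with a strictly negative derivative.

*Nonreal arguments.* Let $0<b<1$, ${\rm Re}\,u\ge0$, and ${\rm Im}\,u>0$. Euler's product gives

$$\vartheta_b(u):=\arg\frac{\Gamma(u+b)}{\Gamma(u)}=\sum_{n\ge0}\big[\arg(u+n)-\arg(u+n+b)\big].$$

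Each term is positive and smaller than $\arg(u+n)-\arg(u+n+1)$. Hence $0<\vartheta_b(u)<\pi/2$. Moreover, $\arg(u+y)$ is convex in $y\ge0$, so $\vartheta_b(u+p')\le\vartheta_b(u)$.

For ${\rm Im}\,z>0$ and $0\le{\rm Re}\,z\le2\alpha$, Eq. (C1) therefore gives

$$\arg\mathcal R_\alpha(z)=-\vartheta_{1-\alpha}(\alpha-\bar z/2)-\big[\vartheta_p(\xi)-\vartheta_p(\xi+p')\big]\in(-\pi,0).$$

All the gamma factors are finite and nonzero there, so $\mathcal R_\alpha(z)$ is not real. By conjugation, the same holds for ${\rm Im}\,z<0$. For each $c\in[0,2]$, the equation $\mathcal R_\alpha(z)=c$ thus has exactly one root in the strip $0\le{\rm Re}\,z\le2\alpha$, and that root is real and simple.
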